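\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\hh{{\mathbb H}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\S{{\mathcal S}}
\def\T{{\mathcal T}}
\def\Y{{\mathcal Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\gldim}{gldim}
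\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\uSdim}{\overline{\rm Sdim}\,}

\begin{document}
\title{Serre dimension, global dimension and nef anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equality case of the inequality of Kikuta--Ouchi--Takahashi between the upper Serre dimension and the global dimension of a stability condition.
On a smooth projective variety of any dimension, we prove that the equality is attained if and only if the anticanonical divisor is nef.
Otherwise we improve the inequality by an explicit positive term, and we determine the order of the gap at large volume.
We also give a criterion for the equality which needs no fractional Calabi--Yau condition, in terms of families generalizing Gepner type stability conditions.
\end{abstract}
\maketitle

\section{Introduction}
Several invariants of a triangulated category $\T$ play the role of a dimension.
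The upper Serre dimension $\uSdim\T$ of Elagin--Lunts measures how fast the Serre functor shifts a generator (\cite{EL}).
The global dimension $\gldim\sigma$ of Ikeda--Qiu measures the phase gaps of morphisms between objects which are semistable for a stability condition $\sigma$ (\cite{IQ}).
Kikuta--Ouchi--Takahashi proved
\begin{equation}\label{KOT}
\uSdim\T\le\gldim\sigma
\end{equation}
for smooth proper $\T$, and asked when this bound is sharp (\cite[Theorem 4.2]{KOT}).
They showed that on a fractional Calabi--Yau category the equality holds exactly for the stability conditions of Gepner type with respect to the Serre functor.
They also showed that on a curve it is attained exactly in genus at most one (\cite[Theorems 4.6 and 5.16]{KOT}).

For a smooth projective variety $X$, the left hand side of \eqref{KOT} is $\dim X$.
Li constructed stability conditions on every such $X$ (\cite{Li2}, see also \cite{LLL}).
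They form a family $\sigma_w$, $\im w\gg0$, attached to a very ample line bundle $H$.
Using them, Wu--Zhang proved that the infimum of the global dimensions is $\dim X$.
They showed that it is attained if $-K_X$ is ample or $K_X\in\Pic^0(X)$, and that it is not attained if $K_X$ is big and nef (\cite[Theorem 1.1]{WZ}).

In this paper, we settle the equality case of \eqref{KOT} for all smooth projective varieties.

\begin{thm*}[Theorem \ref{main}]
Let $X$ be a smooth projective complex variety.
The following are equivalent.
\begin{enumerate}
\item Some stability condition $\sigma$ on $\D^b(X)$ satisfies $\gldim\sigma=\uSdim\D^b(X)$.
\item $\gldim\sigma_w=\uSdim\D^b(X)$ whenever $\im w\gg0$.
\item $-K_X$ is nef.
\end{enumerate}
\end{thm*}

The main point is that nefness suffices in every dimension, with no assumption on the sections of the multiples of $-K_X$.
Both directions come from quantitative statements.
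The first one adds a positive term to \eqref{KOT}.
Here $m_\sigma$ denotes the mass, and $\sys\sigma$ is the smallest mass of a nonzero object.

\begin{thm*}[Corollary \ref{refined-X}]
Let $f:C\to X$ be a morphism from a smooth projective curve of genus $g$ with $K_X\cdot C:=\deg f^*K_X>0$.
Every stability condition $\sigma$ on $\D^b(X)$ satisfies
\[
\gldim\sigma>\uSdim\D^b(X)+\frac13\cdot\frac{K_X\cdot C}{K_X\cdot C+2g+4\,m_\sigma(f_*\O_C)/\sys\sigma}.
\]
\end{thm*}

This is a special case of an inequality for general $\T$ (Theorem \ref{refined}).
The second statement shows that the gap at large volume is governed by the distance from $-K_X$ to the nef cone.

\begin{thm*}[Theorem \ref{gap} and Proposition \ref{optimal}]
Put $n=\dim X$ and $\lambda=\min\{t\ge0\mid tH-K_X\text{ is nef}\}$.
There is a constant $a_0$ such that, as $a\to+\infty$,
\[
\frac{\lambda-o(1)}{\pi a}\le\gldim\sigma_{ia}-n\le\frac{n\lambda}{\pi(a-a_0)}.
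\]
The constants $\lambda$ and $n\lambda$ are optimal in each dimension.
\end{thm*}

Finally, we introduce Gepner families.
These are families of stability conditions over the upper half plane, with polynomial central charges, which the Serre functor translates by a real number $\kappa$ up to a rotation.
The constant ones are the Gepner type stability conditions.

\begin{thm*}[Theorem \ref{Gepner}]
If $\T$ has a Gepner family $(\tau_w)$, then $\uSdim\T=\inf_\sigma\gldim\sigma$.
Moreover, $\gldim\tau_w=\uSdim\T$ if and only if $\kappa\le0$ or the family is constant.
\end{thm*}

We show that $\D^b(X)$ has a Gepner family with $\kappa\le0$ exactly when $-K_X$ is nef.
Thus a single condition describes when the equality is attained, both for fractional Calabi--Yau categories and for varieties.
We do not obtain a necessary and sufficient condition for arbitrary $\T$.

Our main tool is a maximum principle for holomorphic families of stability conditions.
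We use it to adapt two classical arguments: the reflection of polynomials in a circle, due to Schur and Cohn, and Bochner's tube theorem.
A relation between stability conditions and zeros of polynomials was proposed by Li (\cite{Li1}).

The paper is organized as follows.
Section 2 collects definitions and facts on deformations of stability conditions.
In Section 3, we prove the maximum principle and deduce that phases are monotone in polynomial families.
In Section 4, we prove the refined inequality and the theorem on Gepner families.
In Section 5, we extend Li's family in all nef directions and prove the theorems on varieties.

\section{Preliminaries}
\subsection{Notation}
We work over $\CC$.
The letter $\T$ stands for the perfect derived category of a nonzero smooth proper dg algebra, and $\S$ for its Serre functor.
The upper half plane is denoted by $\hh$.

A stability condition $\sigma=(Z,\P)$ in the sense of \cite{Bri} is always assumed to have the support property.
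This means that $Z$ factors through a surjection $v:K(\T)\to\Lambda$ onto a lattice of finite rank, and that $\|v(E)\|\le c|Z(E)|$ for a constant $c$ and all semistable $E$.
The space of these stability conditions is $\Stab_\Lambda(\T)$.
Semistable objects are nonzero by convention.
For an autoequivalence $\Phi$ acting on $\Lambda$ and for $d\in\RR$, we put
\[
\Phi.\sigma=(Z\circ\Phi^{-1},\{\Phi\P(\phi)\}),\qquad \sigma.d=(e^{-i\pi d}Z,\{\P(\phi+d)\}).
\]

We write $\phi^\pm_\sigma(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors of $E\neq0$, and $E_{>\phi}\to E\to E_{\le\phi}$ for the truncation triangle.
The {\it mass} $m_\sigma(E)$ is the sum of $|Z|$ over the HN factors.
The {\it systole} is $\sys\sigma:=\min_{E\ne0}m_\sigma(E)$ (\cite{Fan}).
It is positive by the support property, so every object has a finite filtration with stable factors refining its HN filtration.
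For $W\in\Hom(\Lambda,\CC)$, put
\[
\|W\|_\sigma:=\sup_{E\text{ semistable}}\frac{|W(E)|}{|Z(E)|}.
\]
This is a norm, and $|W(E)|\le\|W\|_\sigma m_\sigma(E)$ for all $E$.
We write $d(\sigma,\sigma'):=\sup_{E\ne0,\pm}|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|$ for the distance between the slicings.
For a family indexed by $w$, we abbreviate the associated data to $Z_w$, $\phi^\pm_w$, $m_w$.

\subsection{Serre dimension and global dimension}
\begin{defn}[\cite{EL,IQ,KOT}]
Let $G$ be a split-generator of $\T$. We put
\begin{align*}
\uSdim\T&:=\limsup_{k\to+\infty}\frac{-\min\{j\mid\Hom(G,\S^kG[j])\ne0\}}{k},\\
\gldim\sigma&:=\sup\{\phi_2-\phi_1\mid\Hom(\P(\phi_1),\P(\phi_2))\ne0\}.
\end{align*}
\end{defn}

\begin{lem}[cf. {\cite[Lemma 4.1]{KOT}, \cite{WZ}}]\label{gl}
We have $\gldim\sigma=\sup_{E\ne0}\bigl(\phi_\sigma^+(\S E)-\phi_\sigma^+(E)\bigr)$.
\end{lem}
\begin{proof}
Let $F$ be the first HN factor of $\S E$.
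Then $\Hom(E,F)\neq0$ by Serre duality, so some HN factor of $E$ has a nonzero map to $F$.
This gives $\ge$.
If $E,F$ are semistable and $\Hom(E,F)\ne0$, then $\Hom(F,\S E)\ne0$ and $\phi(F)\le\phi^+(\S E)$.
This gives $\le$.
\end{proof}

\subsection{Deformations of stability conditions}
We use the following known facts.
\begin{enumerate}
\item[(D1)] The topology of $\Stab_\Lambda(\T)$ is that of uniform convergence of the functions $E\mapsto\phi^\pm_\sigma(E)$ and $E\mapsto\log m_\sigma(E)$ (\cite[Proposition 8.1]{Bri}).
In particular, the constant in the support property is locally bounded.
\item[(D2)] If $\sigma,\sigma'$ have the same central charge and $d(\sigma,\sigma')<1$, then $\sigma=\sigma'$ (\cite[Lemma 6.4]{Bri}).
\item[(D3)] The map $\sigma\mapsto Z$ is a local homeomorphism.
It has a continuous section through $\sigma$ over $\{W\mid\|W-Z\|_\sigma<1/4\}$, whose values $\sigma'$ satisfy $d(\sigma,\sigma')<1/10$ (\cite[Theorems 1.2 and 7.1]{Bri}).
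The constants are absolute because $\P(I)$ has finite length for every interval $I$ of length less than one.
\item[(D4)] The mass is additive on direct sums and subadditive on exact triangles (\cite[Proposition 3.3]{Ike}).
\end{enumerate}
Since $\Stab_\Lambda(\T)$ is Hausdorff, two continuous lifts of a connected family of central charges coincide once they agree at one point.
We refer to this as uniqueness of lifts.

The next lemma is standard.

\begin{lem}\label{open}
A $\sigma$-stable object $E$ is semistable on a neighborhood of $\sigma$.
\end{lem}
\begin{proof}
Let $\phi$ be the phase of $E$.
Suppose that $\sigma_k\to\sigma$ and that $E$ is not $\sigma_k$-semistable.
Take the triangle $A_k\to E\to B_k$, where $A_k$ is the first HN factor for $\sigma_k$.
Then $A_k,B_k\in\P((\phi-\epsilon_k,\phi+\epsilon_k))$ with $\epsilon_k\to0$, and their $\sigma$-masses add up to at most $|Z(E)|/\cos\pi\epsilon_k$.
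Hence their HN factors for $\sigma$ lie in finitely many classes.
For large $k$ it follows that $A_k,B_k\in\P(\phi)$, which contradicts the stability of $E$.
\end{proof}

The following is a signed version of \cite[Lemma 2.5]{CF}.

\begin{lem}\label{integrate}
Consider a continuous path of stability conditions indexed by $t\in[0,1]$, with $Z_t$ of class $C^1$.
Put $\zeta_t(F)=\frac{d}{dt}\log Z_t(F)$.
\begin{enumerate}
\item If $\alpha\le\im\zeta_t(F)\le\beta$ whenever $F$ is stable at $t$, then $\alpha\le\pi(\phi_1^\pm(E)-\phi_0^\pm(E))\le\beta$ for all $E\ne0$.
\item If $\re\zeta_t(F)\le\gamma$ whenever $F$ is stable at $t$, then $m_1(E)\le e^\gamma m_0(E)$ for all $E$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $t_0$, and let $F_j$ be the stable factors of $E$ at $t_0$.
By Lemma \ref{open} they are semistable near $t_0$.
So the continuous function $u(t)=\pi\phi^+_t(E)$ satisfies $u(t)\le\max_j\pi\phi_t(F_j)$ near $t_0$, with equality at $t_0$.
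For $h\to+0$ we get
\[
u(t_0+h)-u(t_0)\le\beta h+o(h),\qquad u(t_0-h)-u(t_0)\le-\alpha h+o(h).
\]
These bounds on the Dini derivatives hold at every $t_0$, hence $\alpha\le u(1)-u(0)\le\beta$.
The same argument applies to $-\phi_t^-(E)\le\max_j(-\phi_t(F_j))$, and to $\log m_t(E)\le\log\sum_j|Z_t(F_j)|$, which holds by (D4).
\end{proof}

\section{Polynomial families}
In this section, we show that a family of stability conditions over a half plane with polynomial central charges moves all phases in one direction.

\subsection{Maximum principle}
\begin{prop}\label{max}
Let $D\subset\CC$ be a closed disc or rectangle, and $(\tau_w)_{w\in D}$ a continuous family in $\Stab_\Lambda(\T)$.
Suppose that its central charge $Z_w$ and a second map $w\mapsto W_w\in\Hom(\Lambda,\CC)$ are holomorphic near $D$.
Then
\[
\sup_{w\in D}\|W_w\|_{\tau_w}=\sup_{w\in\partial D}\|W_w\|_{\tau_w}.
\]
\end{prop}
\begin{proof}
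Fix $\epsilon>0$. For a $\tau_w$-semistable object $E$, put
\[
g(w,E)=e^{\epsilon|w|^2}\frac{|W_w(E)|}{|Z_w(E)|^{1+\epsilon}}.
\]
Let $M$ be the supremum of $g$. We may assume $M>0$.
The support property is uniform on $D$, so $g(w,E)\le c\|v(E)\|^{-\epsilon}$ for a constant $c$.
Hence there is a maximizing sequence $(w_k,E_k)$ such that $v(E_k)=v_0$ is constant and $w_k\to u\in D$.
For the same reason, $g(u,-)$ has a maximum $M_u$ on the $\tau_u$-stable objects.
Summing over the $\tau_u$-stable factors of $E_k$, we obtain
\[
e^{\epsilon|u|^2}|W_u(v_0)|\le M_u\,m_u(E_k)^{1+\epsilon}.
\]
By (D1) we have $m_u(E_k)/m_{w_k}(E_k)\to1$, and $m_{w_k}(E_k)\to|Z_u(v_0)|>0$.
Therefore $M\le M_u$, that is, $M=g(u,F)$ for a $\tau_u$-stable object $F$.

By Lemma \ref{open}, the function $\log g(-,F)$ has a local maximum on $D$ at $u$.
It is the sum of $\epsilon|w|^2$ and a harmonic function near $u$, so $u\in\partial D$.
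With $R=\max_D|w|$ and $s=\inf_D\sys\tau_w>0$, we get
$M\le e^{\epsilon R^2}s^{-\epsilon}\sup_{\partial D}\|W_w\|_{\tau_w}$.
Now let $\epsilon\to0$.
\end{proof}

\subsection{Monotonicity of phases}
\begin{defn}
A {\it polynomial family of degree $\le n$} is a continuous family $(\tau_w)_{w\in\hh}$ in $\Stab_\Lambda(\T)$ such that $p_E(w):=Z_w(E)$ is a polynomial of degree $\le n$ for every $E$.
We put $\zeta_E:=p_E'/p_E$.
\end{defn}

The polynomial $p_E$ may vanish at points of $\hh$ where $E$ is unstable.
Where $E$ is semistable, it nevertheless obeys the estimates of a polynomial without zeros in $\hh$.

\begin{prop}\label{Laguerre}
In a polynomial family of degree $\le n$, every $\tau_w$-semistable object $E$ satisfies
\[
\im\zeta_E(w)\le0,\qquad|\zeta_E(w)|\le\frac{n}{\im w}.
\]
\end{prop}
\begin{proof}
The number $\zeta_E(w)$ is a convex combination of the corresponding numbers for the stable factors, so we may assume that $E$ is stable.
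We claim that
\begin{equation}\label{disc}
\re\bigl((w-c)\zeta_E(w)\bigr)\le n/2
\end{equation}
for every closed disc $D\subset\hh$ with center $c$ and $w\in\partial D$.
After an affine change of the variable, $D$ is the unit disc.
Put $W_u(F)=u^n\overline{p_F(1/\bar u)}$.
This is additive in $F$ and polynomial in $u$, and $|W_u(F)|=|Z_u(F)|$ for $|u|=1$.
By Proposition \ref{max}, $\|W_u\|_{\tau_u}\le1$ on $D$.
By Lemma \ref{open}, $E$ is semistable at $rw$ for $r\le1$ close to $1$, and so
\[
\log|p_E(rw)|-n\log r-\log|p_E(w/r)|\ge0.
\]
The left hand side vanishes at $r=1$.
Hence its derivative at $r=1$, which is $2\re(w\zeta_E(w))-n$, is at most zero.
This proves \eqref{disc}.

Taking $c=w+iR$ with $R\to+\infty$ gives the first inequality.
Taking all $c$ with $0<|w-c|<\frac12\im w$ gives the second.
\end{proof}

Lemma \ref{integrate} now yields the following.

\begin{cor}\label{monotone}
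In a polynomial family of degree $\le n$, for $E\ne0$ and $t\ge0$ we have
\[
0\le\phi^\pm_{w-t}(E)-\phi^\pm_w(E)\le\frac{nt}{\pi\im w},\qquad
\left|\log\frac{m_{w-t}(E)}{m_w(E)}\right|\le\frac{nt}{\im w}.
\]
\end{cor}

For the families on powers of an elliptic curve which underlie Li's construction, the upper bounds are \cite[Theorem 2.4]{CF}, and the monotonicity appears in \cite{Li2,WZ}.

\section{Serre dimension and global dimension}
In this section, we prove Theorem \ref{refined} and Theorem \ref{Gepner}.

\subsection{A refined inequality}
\begin{thm}\label{refined}
Let $C$ be a smooth projective curve of genus $g$, and $L$ a line bundle of positive degree on $C$.
Let $F:\D^b(C)\to\T$ be an exact functor with $F(\O_x)\ne0$ for all closed points $x$.
Suppose that $\S^p\circ F\simeq F(-\otimes L)[q]$ for integers $p>0$ and $q$.
Then every stability condition $\sigma$ on $\T$ satisfies
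\[
\gldim\sigma>\frac qp+\frac1{3p}\cdot\frac{\deg L}{\deg L+2g+4\,m_\sigma(F(\O_C))/\sys\sigma}.
\]
\end{thm}
\begin{proof}
We may assume $\gldim\sigma<\infty$.
Put $m=m_\sigma(F(\O_C))$, $s=\sys\sigma$ and $l=\lfloor2m/s\rfloor+1$, so that $ls/2>m$.
Put $\Phi=\S^p[-q]$ and $\delta=\max\{0,p\gldim\sigma-q\}$.
By Lemma \ref{gl}, $\Phi$ sends $\P(\le\beta)$ into $\P(\le\beta+\delta)$.

Write $P_x=F(\O_x)$.
Since $C$ has uncountably many points, after a rotation of $\sigma$ there is an infinite set $\Sigma\subset C$ such that $\phi^+(P_x)\in(2/3,5/6]$ for $x\in\Sigma$.
For a line bundle $M$, let $\rho_{M,x}:F(M)\to P_x$ be induced by a surjection $M\to\O_x$.
Call it {\it $\beta$-small} if it factors through an object of $\P(\le\beta)$.
If $\rho_{M,x}$ is $\beta$-small, then the following hold.
\begin{enumerate}
\item[(a)] The map $\rho_{M\otimes L,x}$ is $(\beta+\delta)$-small, since it is isomorphic to $\Phi(\rho_{M,x})$.
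\item[(b)] The map $\rho_{M',x}$ is $\beta$-small whenever $\deg M-\deg M'\ge2g$, since some map $M'\to M$ is surjective at $x$.
\end{enumerate}

We first show that for each $x\in\Sigma$ there is $0\le j<l$ such that $\rho_{\O(-jx),x}$ is $1/6$-small.
Let $\mathcal H^\bullet$ be the cohomology for the heart $\P((0,1])$.
Since $\mathcal H^{-1}(P_x)=0$, we have exact sequences
\[
0\to\mathcal H^0F(\O(-(j+1)x))\to\mathcal H^0F(\O(-jx))\to Q_j\to0
\]
with $Q_j\subset\mathcal H^0(P_x)$.
Therefore $\sum_{j<l}\im Z(Q_j)\le\im Z(\mathcal H^0F(\O))\le m$, and $\im Z(Q_j)<s/2$ for some $j<l$.
This $Q_j$ has no HN factor with phase in $[1/6,5/6]$.
As a subobject of $\mathcal H^0(P_x)$, it has no factor of larger phase either.
The restriction of $\rho_{\O(-jx),x}$ to $F(\O(-jx))_{>0}$ factors through $Q_j$.
Hence its restriction to $F(\O(-jx))_{>1/6}$ vanishes, and it is $1/6$-small.

Let $D$ be a sum of $l$ distinct points of $\Sigma$, and put $k=\lceil(2l-1+2g)/\deg L\rceil$.
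Applying (a) $k$ times and then (b), we see that $\rho_{\O(D),x}$ is $(1/6+k\delta)$-small for all $x\in D$.
Assume that $k\delta\le1/3$.
Then the second map of the triangle
\[
F(\O)\to F(\O(D))\to\textstyle\bigoplus_{x\in D}P_x
\]
factors through $\P(\le1/2)$.
Take cohomology for the heart $\P((1/2,3/2])$.
We find that $\bigoplus_{x\in D}(P_x)_{>1/2}$ embeds into the first cohomology object of $F(\O)$.
The additive function $-\re Z$ is nonnegative on this heart.
It is at most $m$ on that cohomology object, and at least $s/2$ on each $(P_x)_{>1/2}$ because $\phi^+(P_x)\in(2/3,5/6]$.
This contradicts $ls/2>m$.

Hence $\delta>1/(3k)$, and in particular $\delta=p\gldim\sigma-q$.
The claim follows from
$k\deg L\le2l-2+2g+\deg L\le4m/s+2g+\deg L$.
\end{proof}

\begin{cor}\label{refined-X}
Let $X$ be a smooth projective variety, and $f:C\to X$ a morphism from a smooth projective curve of genus $g$ with $K_X\cdot C>0$.
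Every stability condition $\sigma$ on $\D^b(X)$ satisfies
\[
\gldim\sigma>\dim X+\frac13\cdot\frac{K_X\cdot C}{K_X\cdot C+2g+4\,m_\sigma(f_*\O_C)/\sys\sigma}.
\]
\end{cor}
\begin{proof}
Take $F=f_*$, $L=f^*K_X$, $p=1$ and $q=\dim X$, and use the projection formula.
\end{proof}

\subsection{Gepner families}
\begin{defn}
Suppose that $\S$ acts on $\Lambda$, and let $d,\kappa\in\RR$.
A {\it Gepner family of type $(d,\kappa)$} is a polynomial family $(\tau_w)$ in $\Stab_\Lambda(\T)$ such that $\S.\tau_w=\tau_{w+\kappa}.d$ for all $w\in\hh$.
\end{defn}

\begin{eg}
A constant Gepner family is a stability condition of Gepner type with respect to $(\S,d)$.
On a curve $C$ of genus $g$, the stability conditions $(-\deg+w\cdot{\rm rk},{\rm Coh}(C))$ form a Gepner family of type $(1,2g-2)$.
\end{eg}

\begin{thm}\label{Gepner}
Let $(\tau_w)$ be a Gepner family of type $(d,\kappa)$.
Then $\uSdim\T=\inf_\sigma\gldim\sigma=d$.
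For each $w\in\hh$, we have $\gldim\tau_w=d$ if and only if $\kappa\le0$ or the family is constant.
\end{thm}
\begin{proof}
By definition, $\phi_w^\pm(\S E)=\phi^\pm_{w-\kappa}(E)+d$.
Corollary \ref{monotone} gives $\S\P_w(\phi)\subset\P_w([\phi+d-\epsilon,\phi+d+\epsilon])$, where $\epsilon\to0$ as $\im w\to+\infty$.
By \cite[Proposition 4.3]{KOT}, such inclusions for arbitrarily small $\epsilon$ imply the first claim.
If $\kappa\le0$ or the family is constant, then $\phi_w^+(\S E)\le\phi^+_w(E)+d$.
So $\gldim\tau_w=d$ by Lemma \ref{gl} and \eqref{KOT}.

Suppose that $\kappa>0$ and $\gldim\tau_w=d$, and let $E$ be $\tau_w$-stable.
By Lemma \ref{gl} and Corollary \ref{monotone}, $\phi^+_{w-t}(E)$ is constant for $t\in[0,\kappa]$.
Since $E$ is semistable near $w$, we get $\im\zeta_E(w)=0$, while $\im\zeta_E\le0$ near $w$ by Proposition \ref{Laguerre}.
By the open mapping theorem $\zeta_E$ is constant, so the polynomial $p_E$ is constant.
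The classes of $\tau_w$-stable objects generate $\Lambda$.
Hence the central charge is constant, and so is the family.
\end{proof}

\section{Smooth projective varieties}
Let $\iota:X\hookrightarrow\PP^r$ be a smooth projective variety of dimension $n\ge1$, and $H=\iota^*\O(1)$.
We use the same letter for a line bundle and its class in $\NS_\RR:=\NS(X)\otimes\RR$.
Let $\N$ be the numerical Grothendieck group of $X$.
Through the Chern character, $\NS_\CC$ acts on $\N_\CC$ by commuting operators, and any product of $n+1$ of them is zero.
We fix norms on $\NS_\CC$ and $\N_\CC$.
For $z\in\NS_\CC$, put
\[
Z^z(E):=-\int_X\td(N_{X/\PP^r})^{-1}e^{-z}\ch(E).
\]
Line bundles act on stability conditions by tensor product.
If $\sigma$ has central charge $Z^z$, then $M.\sigma$ has central charge $Z^{z+M}$.

\subsection{Stability conditions at large volume}
The following is the only existence result that we use.

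\begin{thm}[{\cite[Theorem 6.5]{Li2}, \cite[Proposition 4.5 and Theorem 6.2]{LLL}; see also \cite[Section 2]{CF}}]\label{Li}
Let $\Lambda_H$ be the image of $\iota_*:K(X)\to K(\PP^r)$.
There are $a_0\ge0$ and a continuous family $\sigma_w\in\Stab_{\Lambda_H}(\D^b(X))$, $\im w>a_0$, with central charge $Z^{wH}$, such that $H.\sigma_w=\sigma_{w+1}$ and all skyscraper sheaves $\O_x$ are stable of phase one.
\end{thm}

For an ample line bundle $A$, an {\it $A$-family} is a polynomial family $(\tau_w)$ of degree $\le n$ on $\D^b(X)$ with $A.\tau_w=\tau_{w+1}$.
For example, $(\sigma_{w+ia_0})$ is an $H$-family.
By Corollary \ref{monotone}, with $y=\im w$ and $k\in\ZZ$, an $A$-family satisfies
\begin{equation}\label{twist}
|\phi_w^\pm(E\otimes A^k)-\phi_w^\pm(E)|\le\frac{n|k|}{\pi y},\qquad m_w(E\otimes A^k)\le e^{n|k|/y}m_w(E).
\end{equation}
The next lemma uses truncated resolutions, as in \cite{LLL} and \cite[Proposition 3.2]{ZLi}.

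\begin{lem}\label{bundle}
For a vector bundle $V$, there is a constant $c=c(V,A)$ such that the following hold for every $A$-family and $y=\im w\ge1$.
\begin{enumerate}
\item $m_w(E\otimes V)\le c\,m_w(E)$ for all $E$.
\item If $V$ is a line bundle, then $d(V.\tau_w,\tau_w)\le c/y$.
\end{enumerate}
\end{lem}
\begin{proof}
Take an exact sequence $0\to R\to V_n\to\cdots\to V_0\to V\to0$, where each $V_j$ is a finite sum of powers of $A$.
Since $\Ext^{n+1}(V,R)=0$, the bundle $V$ is a direct summand of the complex $V_\bullet$ in $\D^b(X)$.
By \eqref{twist} and (D4), we get (1) and $\phi_w^-(E\otimes V)\ge\phi_w^-(E)-c/y$.
The latter inequality for $V^\vee$ gives $\phi^+_w(E\otimes V)\le\phi^+_w(E)+c/y$ by adjunction, after enlarging $c$.
For a line bundle, these inequalities for $V$ and $V^\vee$ give (2).
\end{proof}

The Euler characteristic factors through $\Lambda_H$.
So (1) bounds $|\chi(E\otimes V)|$ by a constant multiple of $m_{\sigma_w}(E)$ when $\im w\ge a_0+1$.
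The functions $\chi(-\otimes V)$ span the dual of $\N_\RR$.
Hence these $\sigma_w$ lie in $\Stab_\N(\D^b(X))$, and they form a continuous family there by (D1).
Support on the full lattice $\N$ was first obtained by Cheng (\cite{Che}, see also \cite{GRRZ}).

For $\sigma\in\Stab_\N(\D^b(X))$ and $z\in\NS_\CC$, let $|z|_\sigma$ be the operator norm of $W\mapsto W(z\cdot-)$ with respect to $\|\cdot\|_\sigma$.
Since $\|Z\|_\sigma=1$ and $e^{1/5}<5/4$, we have
\begin{equation}\label{fifth}
|z|_\sigma\le1/5\quad\Longrightarrow\quad\|Z(e^{-z}\cdot-)-Z\|_\sigma<1/4.
\end{equation}

\begin{prop}\label{key}
There is an integer $b_n\ge1$, depending only on $n$, with the following property.
Let $M,M'$ be globally generated line bundles such that $A=M\otimes M'$ is ample.
Then there is $y_0=y_0(M,M')$ such that $|M|_{\tau_w}\le b_n/y$ for every $A$-family in $\Stab_\N(\D^b(X))$ and $y=\im w\ge y_0$.
\end{prop}
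\begin{proof}
A globally generated line bundle $L$ has $n+1$ sections without common zeros.
They give an exact Koszul complex
\begin{equation}\label{Koszul}
0\to\O\to L^{\oplus(n+1)}\to(L^2)^{\oplus\binom{n+1}2}\to\cdots\to L^{n+1}\to0.
\end{equation}
For large $y$, Lemma \ref{bundle} gives $d(M.\tau_w,\tau_w)\le1$.
Then \eqref{Koszul} for $L=M$ shows
\[
\phi^+_w(E)\le\max_{1\le j\le n+1}\bigl(\phi_w^+(E\otimes M^j)-j+1\bigr)=\phi^+_w(E\otimes M).
\]
Thus $-\otimes M^{-1}$ preserves each $\P_w(\le\phi)$, and by adjunction $-\otimes M$ preserves each $\P_w(>\phi)$.
So tensoring by $M$ decreases neither $\phi^+_w$ nor $\phi_w^-$.
The same holds for $M'$.

Put $k=\lfloor y/(n(n+1))\rfloor$, and let $E\in\P_w(\phi)$.
Tensor \eqref{Koszul} for $L=M'^k$ by $E\otimes M^k$, and call the terms $E_0,\dots,E_{n+1}$.
By the previous paragraph, their phases lie between $\phi$ and $\phi^+_w(E\otimes A^{(n+1)k})$.
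Hence $E_j\in\P_w([\phi,\phi+1/3])$ by \eqref{twist}.
The cone $Q$ of $E_0\to E_1$ lies in $\P_w(\ge\phi)$.
It is also an iterated extension of the $E_j[2-j]$ with $j\ge2$, so $Q\in\P_w([\phi,\phi+1/3])$.
On this subcategory, the additive function $\re(e^{-i\pi\phi}Z_w)$ lies between $m_w/2$ and $m_w$.
Therefore
\[
m_w(E\otimes M^k)\le2m_w(E_1)=2(n+1)\,m_w(E\otimes A^k)\le4(n+1)\,m_w(E).
\]
It follows that the operator $U:W\mapsto W(e^{kM}\cdot-)$ has norm at most $4(n+1)$.
The operator defined by $kM$ is $\sum_{j=1}^n(-1)^{j-1}(U-1)^j/j$, so $k|M|_{\tau_w}\le n(4n+5)^n$.
For large $y$ we have $k\ge y/(2n(n+1))$, and we can take $b_n=2n^2(n+1)(4n+5)^n$.
\end{proof}

Choose very ample line bundles whose classes form a basis of $\NS_\RR$, and let $\Gamma\subset\Pic(X)$ be the subgroup they generate.
Apply Proposition \ref{key} to each of them, with $A=H^k$ for a large $k$ and the $A$-family $(\sigma_{kw+i(a_0+1)})$.
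We obtain a constant $c$ such that
\begin{equation}\label{small}
|z|_{\sigma_{ia}}\le c\|z\|/a\qquad\text{for all }z\in\NS_\CC\text{ and }a\gg0.
\end{equation}

\subsection{Deformation in nef directions}
To apply Corollary \ref{monotone} to a nef class, we need stability conditions over a whole half plane in its direction.

\begin{prop}\label{tube}
There are a convex open set $\Omega\subset\NS_\RR$ and a continuous family $\sigma^z\in\Stab_\N(\D^b(X))$, $z\in\NS_\RR+i\Omega$, with central charge $Z^z$, such that the following hold.
\begin{enumerate}
\item There is $a_1>a_0$ such that $(\im w)H\in\Omega$ and $\sigma^{wH}=\sigma_w$ for $\im w\ge a_1$.
\item $M.\sigma^z=\sigma^{z+M}$ for every line bundle $M$.
\item $\Omega+L\subset\Omega$ for every nef class $L\in\NS_\RR$.
\end{enumerate}
\end{prop}
\begin{proof}
For $U\subset\NS_\RR$, a {\it lift over $U$} is a continuous family $\sigma^z\in\Stab_\N(\D^b(X))$, $z\in\NS_\RR+iU$, with central charge $Z^z$, which satisfies (2) for $M\in\Gamma$.
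A lift over a point $\omega$ is determined by the pair $(\omega,\sigma^{i\omega})$.
Let $\Y\subset\NS_\RR\times\Stab_\N(\D^b(X))$ be the space of these pairs.
For $\xi\in\Y$ over $\omega$, put
\[
\nu(\xi)=\sup\left\{\frac{\|e^{-z}\ch(E)\|}{|Z^z(E)|}\ \middle|\ z\in\NS_\RR+i\omega,\ E\text{ is }\sigma^z\text{-semistable}\right\}.
\]
The ratio does not change under $(z,E)\mapsto(z+M,E\otimes M)$, and $\NS_\RR/\Gamma$ is compact.
By (D1), $\nu$ is finite, and it is bounded on any lift over a compact set.

\smallskip
{\it Step 1. Local extension.}
Let $\xi\in\Y$ lie over $\omega$.
Let $U\ni0$ be a convex set such that $\|Z^{z+i\eta}-Z^z\|_{\sigma^z}<1/4$ for all $z\in\NS_\RR+i\omega$ and $\eta\in U$.
We claim that $\xi$ extends to a lift over $\omega+U$.

Define $\sigma^{z+i\eta}$ by deforming $\sigma^z$ as in (D3).
This is $\Gamma$-equivariant by (D2).
For $(z',\eta')$ near $(z,\eta)$, both $\sigma^z$ and $\sigma^{z'}$ deform to the central charge $Z^{z'+i\eta'}$, and the results agree by (D2).
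This gives continuity, and the claim follows.

By the definition of $\nu$, we can take for $U$ a ball whose radius depends only on an upper bound for $\nu(\xi)$.
In particular, $\Y\to\NS_\RR$ is a local homeomorphism and $\nu$ is locally bounded.

\smallskip
{\it Step 2. Convexity.}
Suppose that a segment $[\omega_0,\omega_1]$ lifts to a path $(\xi_t)_{t\in[0,1]}$ in $\Y$.
By Step 1 this is a lift over the segment.
We claim that
\begin{equation}\label{three}
\nu(\xi_t)\le\max\{\nu(\xi_0),\nu(\xi_1)\}.
\end{equation}
Take $B\in\NS_\RR$, $\epsilon>0$ and a linear form $\ell$ of norm one on $\N_\CC$.
For $0\le\im w\le1$, put
\[
z(w)=B+i\omega_0+w(\omega_1-\omega_0),\qquad W_w(E)=e^{-\epsilon w^2}\ell(e^{-z(w)}\ch(E)).
\]
Apply Proposition \ref{max} to $\sigma^{z(w)}$ on the rectangles $|\re w|\le R$.
Since $\nu$ is bounded on the path, the contribution of the vertical sides tends to zero as $R\to+\infty$.
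So $\|W_{it}\|_{\sigma^{z(it)}}\le e^\epsilon\max\{\nu(\xi_0),\nu(\xi_1)\}$.
As $B,\epsilon,\ell$ are arbitrary, \eqref{three} follows.

By \eqref{three} and Step 1, the lift extends over the balls of some radius $\rho$ around the points of the segment, where $\rho$ depends only on an upper bound for $\nu(\xi_0)$ and $\nu(\xi_1)$.
The intersection of two of these balls is contained in each ball between them.
So the extensions glue, by uniqueness of lifts, to a lift over the $\rho$-neighborhood of the segment, which is convex.

Now fix $\xi_0\in\Y$, and let $\Y'$ be the set of end points of lifted segments starting at $\xi_0$.
It is open by the previous paragraph.
If $\xi_k\in\Y'$ converge to $\xi\in\Y$, then $\nu(\xi_k)$ is bounded, so $\rho$ can be chosen independently of $k$.
For large $k$, the point $\xi$ belongs to the lift over the $\rho$-neighborhood of the $k$-th segment, hence $\xi\in\Y'$.
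Thus $\Y'$ is the connected component of $\xi_0$.
We conclude that any two points of a component are joined by a lifted segment.
Therefore each component of $\Y$ maps homeomorphically onto a convex open subset of $\NS_\RR$.

\smallskip
{\it Step 3. Proof of (1) and (2).}
Let $U\subset\NS_\RR$ be an open ball around $0$ with $U+\Gamma=\NS_\RR$.
For $a\gg0$, by \eqref{fifth}, \eqref{small} and (D3), $\sigma_{ia}$ deforms to a family $\sigma^{B+iaH}$, $B\in U$, at distance less than $1/10$ from $\sigma_{ia}$.
By Lemma \ref{bundle}, we may also assume $d(M.\sigma_{ia},\sigma_{ia})<1/10$ for the finitely many $M\in\Gamma$ with class in $U-U$.
By (D2), $M.\sigma^{B+iaH}=\sigma^{B+M+iaH}$ whenever $M\in\Gamma$ and $B,B+M\in U$.
So the family extends to a lift over $aH$.

Thus $(aH,\sigma_{ia})\in\Y$ for all $a$ at least some $a_1$.
These points lie in one component of $\Y$.
By Steps 1 and 2, it is a lift over a convex open set $\Omega$, and (1) holds by uniqueness of lifts.
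For any line bundle $M$ and $a\gg0$, the same estimates show that $M.\sigma^{iaH}$ and $\sigma^{iaH+M}$ are at distance less than $1/10$ from $\sigma_{ia}$.
They agree by (D2), and (2) follows by uniqueness of lifts.

\smallskip
{\it Step 4. Proof of (3).}
Let $\mathcal R=\{\eta\mid\Omega+\RR_{\ge0}\eta\subset\Omega\}$.
Since $\Omega$ is open and convex, $\mathcal R$ is a closed convex cone, and it contains the direction of every half line in $\Omega$ (\cite[Section 8]{Roc}).
In particular $H\in\mathcal R$.
Put $c_n=1/(5b_n)$.
We claim that for rational classes $A$ and $M$,
\begin{equation}\label{step}
A\in\mathcal R,\quad M\text{ and }A-M\text{ ample}\quad\Longrightarrow\quad A\pm c_nM\in\mathcal R.
\end{equation}
After scaling, $M$ and $A-M$ are very ample line bundles.
Fix $\omega\in\Omega$.
For each $B\in\NS_\RR$, the family $w\mapsto\sigma^{B+i\omega+wA}$ is an $A$-family by (2).
The threshold $y_0$ of Proposition \ref{key} does not depend on $B$.
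For $y\ge y_0$, by \eqref{fifth} and Step 1, the lift over $\omega+yA$ extends over the segment $\{\omega+yA+tM\mid|t|\le c_ny\}$.
This extension stays in the same component of $\Y$.
Hence $\omega+y(A\pm c_nM)\in\Omega$ for all $y\ge y_0$, which proves \eqref{step}.

Let $L$ be a rational ample class.
By \eqref{step} with $A=H$ and $M$ a small multiple of $L$, we have $L+tH\in\mathcal R$ for some rational $t>0$.
By \eqref{step} with $A=L+tH$ and $M=tH$, we get $L+(1-c_n)tH\in\mathcal R$.
Repeating this and passing to the limit, we obtain $L\in\mathcal R$.
Since $\mathcal R$ is closed, it contains the nef cone.
\end{proof}

\begin{cor}\label{nef}
For $z\in\NS_\RR+i\Omega$, a nef class $L\in\NS_\RR$ and $E\neq0$, we have
$\phi^\pm_{\sigma^{z-L}}(E)\ge\phi^\pm_{\sigma^z}(E)$.
\end{cor}
\begin{proof}
By Proposition \ref{tube} and the openness of $\Omega$, the family $\sigma^{z+wL}$ is defined for $\im w>-\epsilon$ with some $\epsilon>0$.
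Its central charge is polynomial in $w$, so Corollary \ref{monotone} applies.
\end{proof}

\subsection{The gap at large volume}
The following lemma is needed only for the lower bound in Theorem \ref{gap}.

\begin{lem}\label{curve}
Let $f:C\to X$ be the normalization of an integral curve $C_0\subset X$, and $M$ a line bundle on $C$.
For $a\gg0$, the sheaf $F=f_*M$ is $\sigma_{ia}$-semistable with phase in $(0,1)$.
\end{lem}
\begin{proof}
Choose $k$ such that $C_0$ is the intersection of the divisors $D\in|kH|$ containing it.
For $a\gg0$, by \eqref{twist}, the derived tensor product $-\otimes\O_D$ preserves each $\P(>\phi)$.
The equation of such a $D$ annihilates $F$.
So $F_{>\phi}\to F$ factors through a map $F_{>\phi}\otimes\O_D\to F$, which lifts to $F_{>\phi}$.
The resulting endomorphism of $F_{>\phi}$ is the identity, because $\Hom(F_{>\phi},F_{\le\phi}[-1])=0$.
Hence $F_{>\phi}$ is a summand of $F_{>\phi}\otimes\O_D$.
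It follows that all HN factors of $F$ are supported on $C_0$.

Let $G$ be a semistable object of phase $\phi\in(0,1]$ supported on $C_0$.
As $\Hom(G,\O_x[j])=0$ for all $x$ and $j<0$, it has no cohomology sheaves in positive degrees.
Suppose that $\Hom(O_x,G)=0$ for all $x$, which is automatic if $\phi<1$.
Then $\Hom(\O_x,G[j])=0$ for $j\le0$.
Let $\mathcal G$ be the lowest cohomology sheaf of $G$, in degree $t\le0$, and let $e\in\{0,1\}$ be its depth at a closed point $x$ of its support.
The nonzero group $\Ext^e(\O_x,\mathcal G)$ embeds into $\Hom(\O_x,G[t+e])$.
So $t=0$ and $e=1$, that is, $G$ is a pure sheaf of dimension one.
In particular $\im Z(G)>0$ and $\phi<1$.
If $\phi=1$, then $G$ therefore contains some $\O_x$ in $\P(1)$, and by induction on the length $G$ is a sheaf of dimension zero.

Consequently the cohomology objects of $F$ for the heart $\P((0,1])$ are sheaves, so they are its cohomology sheaves.
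Thus the HN filtration of $F$ is a filtration by subsheaves.
As $F$ is pure, there is no factor of phase one.
As $F$ has generic length one along $C_0$, there is only one factor.
\end{proof}

Put $\lambda:=\min\{t\ge0\mid tH-K_X\text{ is nef}\}$.

\begin{thm}\label{gap}
For $\im w\ge a_1$, we have
\[
n\le\gldim\sigma_w\le n+\frac{n\lambda}{\pi(\im w-a_0)}.
\]
Moreover, $\displaystyle\liminf_{a\to+\infty}\pi a\,(\gldim\sigma_{ia}-n)\ge\lambda$.
\end{thm}
\begin{proof}
The first inequality is \eqref{KOT}.
Put $z=wH$.
We apply Proposition \ref{tube}(2), then Corollary \ref{nef} to the nef class $\lambda H-K_X$, and then Corollary \ref{monotone} to Li's family. This gives
\[
\phi^+_{\sigma^z}(E\otimes K_X)=\phi^+_{\sigma^{z-K_X}}(E)\le\phi^+_{\sigma_{w-\lambda}}(E)\le\phi^+_{\sigma_w}(E)+\frac{n\lambda}{\pi(\im w-a_0)}.
\]
The upper bound follows from Lemma \ref{gl}.

Let $f:C\to X$ be the normalization of an integral curve, and $F=f_*\O_C$.
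By Lemma \ref{curve}, $F$ and $F\otimes K_X$ are $\sigma_{ia}$-semistable with phases in $(0,1)$ for $a\gg0$.
Their central charges are $iaH\cdot C-c$ and $iaH\cdot C-c-K_X\cdot C$ for a real constant $c$.
Since $\Hom(F,F\otimes K_X[n])\ne0$, we get
\[
\pi(\gldim\sigma_{ia}-n)\ge\arctan\frac{c+K_X\cdot C}{aH\cdot C}-\arctan\frac{c}{aH\cdot C}.
\]
So the lower limit is at least $(K_X\cdot C)/(H\cdot C)$.
It is also nonnegative, and $\lambda$ is the supremum of zero and these ratios.
\end{proof}

Each of the two constants is attained in every dimension.
For instance, (1) below applies to the product of a curve of genus two and an abelian variety, and (2) to a hypersurface of large degree.

\begin{prop}\label{optimal}
Suppose that $\lambda>0$, and put $\gamma(a)=\pi a(\gldim\sigma_{ia}-n)$.
\begin{enumerate}
\item If $K_X$ is nef and $K_X^2$ is numerically trivial, then $\lim_{a\to+\infty}\gamma(a)=\lambda$.
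\item If $K_X=\lambda H$ in $\NS_\RR$, then $\limsup_{a\to+\infty}\gamma(a)=n\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition \ref{tube}, the family $\sigma^{iaH+wK_X}$ is defined for $\im w>-(a-a_1)/\lambda$.
It has degree $\le1$.
Corollary \ref{monotone} and Lemma \ref{gl} give $\gamma(a)\le\lambda a/(a-a_1)$, and Theorem \ref{gap} gives the lower bound.

(2) Define $\zeta_E$ by Li's family, and fix $0<n'<n$.
Suppose that $-a\im\zeta_E(ia)\le n'$ for all large $a$ and all $\sigma_{ia}$-stable $E$.
Then Lemma \ref{integrate}(2), in the variable $\log a$, gives $m_{\sigma_{ia}}(\O_X)=O(a^{n'})$.
This is impossible, since $|Z^{iaH}(\O_X)|$ grows like $a^n$.
So there are arbitrarily large $a$ and $\sigma_{ia}$-stable objects $E$ with $-a\im\zeta_E(ia)>n'$.
By \eqref{small},
\[
Z^{iaH}(E\otimes K_X)/Z^{iaH}(E)=1-\lambda\zeta_E(ia)+O(a^{-2})
\]
uniformly in $E$.
By Lemma \ref{bundle}, the phases of $E\otimes K_X$ are within $O(1/a)$ of $\phi(E)$.
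Hence $\pi(\phi^+(E\otimes K_X)-\phi(E))$ is at least the argument of this ratio, which is at least $\lambda n'/a+O(a^{-2})$.
The claim follows from Lemma \ref{gl} and Theorem \ref{gap}.
\end{proof}

\subsection{Case of equality}
The following is the main theorem.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item There is a stability condition $\sigma$ on $\D^b(X)$, with respect to some lattice, such that $\gldim\sigma=\uSdim\D^b(X)$.
\item $\gldim\sigma_w=\uSdim\D^b(X)$ for all $w$ with $\im w\ge a_1$.
\item $-K_X$ is nef.
\item $\D^b(X)$ has a Gepner family of type $(n,\kappa)$ with $\kappa\le0$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(3) follows from Corollary \ref{refined-X}.
If (3) holds, then $\lambda=0$, and Theorem \ref{gap} gives (2).
Clearly (2) implies (1).
If (3) holds and $z\in\NS_\RR+i\Omega$, then $\tau_w=\sigma^{z-wK_X}$ is defined for all $w\in\hh$ by Proposition \ref{tube}(3).
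It satisfies $\S.\tau_w=\tau_{w-1}.n$ by Proposition \ref{tube}(2), which gives (4).
Finally, (4)$\Rightarrow$(1) follows from Theorem \ref{Gepner}.
\end{proof}

When $-K_X$ is not nef, Theorem \ref{gap} determines the order of $\gldim\sigma_{ia}-n$ but, in general, not its leading coefficient.
It would be interesting to express this coefficient by intersection numbers on $X$.

\end{document}
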